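\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}

\def\Proof{\smallskip\noindent{\it Proof.~}}
\def\ProofTh{\smallskip\noindent{\it Proof of the Theorem.~}}
\def\Remark{\smallskip\noindent{\it Remark.~}}
\def\Z{\mathbb Z} \def\Zl{{\mathbb Z_\ell}} \def\Ql{{\mathbb Q_\ell}}
\def\wi{\widetilde} \def\p{{\mathfrak p}}
\def\C{\mathcal C} \def\X{\mathcal X} \def\W{W\!K}
\def\Dl{\mathcal D\ell} \def\Pl{\mathcal P\ell} \def\Cl{\mathcal C\ell}
\def\et{{\text{\rm \'et}}} \def\Iw{{\rm Iw}}
\def\dv{\wi{\operatorname{div}}}
\def\Gal{\operatorname{Gal}} \def\Ker{\operatorname{Ker}}
\def\Log{\operatorname{Log}} \def\Hom{\operatorname{Hom}}

\begin{document}

\title{\Large\bf Wild étale kernels and logarithmic classes\\
through locally cyclotomic characters}
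\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} We give a direct proof of the isomorphism
$\W_{2i}(L)/\ell^r\simeq\mu_{\ell^r}^{\otimes i}\otimes\wi\Cl_L$ of Jaulent and Michel, for every prime $\ell$ and every $i\in\Z$. Both sides are dual to the same finite group of Galois characters of $L$. Neither Schneider's isomorphism nor the Iwasawa-theoretic description of logarithmic classes is needed.

\medskip\noindent
{\bf Résumé.} Nous démontrons directement l'isomorphisme de Jaulent et Michel entre noyaux étales sauvages et classes logarithmiques modulo $\ell^r$, en constatant que ses deux membres ont pour dual un même groupe fini de caractères du corps de base.}

\bigskip\bigskip

\noindent{\large\bf Introduction.}

\bigskip

The wild étale kernels $\W_{2i}(L)$ of a number field, which go back to P.~Schneider \cite{Sc}, consist of the locally trivial classes of degree $2$ with coefficients in $\Zl(i+1)$. The logarithmic class group $\wi\Cl_L$, due to J.-F.~Jaulent \cite{J2}, is an explicit group of divisors modulo principal divisors.\smallskip

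When $L$ contains enough roots of unity, the two agree modulo $\ell^r$ up to a twist. Jaulent \cite{J1} obtained this for $i=1$ from Hilbert symbols, and the general case is the main theorem of Jaulent and A.~Michel \cite[Th.~3]{JM}; see also \cite[\S9]{J3}. Their deduction is brief because it joins two theorems proved elsewhere, each of which carries one side to an Iwasawa module $\C$ over the cyclotomic $\Zl$-extension $L^c$. One is Schneider's isomorphism $\W_{2i}(L)\simeq\C(i)_\Gamma$ \cite[\S6, Lemma~1]{Sc}, which comes from Poitou--Tate duality followed by a global and local Hochschild--Serre ascent. The other is $\wi\Cl_L\simeq\C_\Gamma$, which comes from $\ell$-adic class field theory and a genus argument.\smallskip

The purpose of this note is to prove the full statement {\em without either theorem}.\smallskip

The method is to compute the characters of both sides over $L$ itself. A Galois character of exponent $\ell^r$ is a coboundary in $\Ql/\Zl(-i)$, for $i\ne0$, exactly when it is cyclotomic. So ``locally trivial classes'' means ``locally cyclotomic characters modulo cyclotomic ones'', and by Artin reciprocity these are the characters of $\wi\Cl_L$.\smallskip

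Three comments are in order. First, we quote only the classical reciprocity law and Poitou--Tate duality, on which the earlier proof also rests. For the cohomological kernels, the Iwasawa module, the ascent and the codescent all disappear. Jaulent and Michel also use $\C(i)_\Gamma$ as a {\em definition} for all $i\in\Z$. We prove that version too, from reciprocity alone; there the saving is smaller, as our last step is the genus argument written in terms of characters. Second, the proof needs weaker hypotheses: for $\ell=2$ and $i$ even it applies to every number field. Third, what we contribute is the shortcut, not its ingredients. The divisibility argument in Lemma~2 is that of Tate's lemma, also used for Schneider's isomorphism. Comparing twists through their $\ell^r$-torsion goes back to J.~Tate \cite{Ta} and R.~Greenberg \cite{Gr}; see also K.~Hutchinson \cite[\S3]{Hu}. The link between logarithmic classes and locally cyclotomic extensions is Jaulent's \cite{J2}, and we reprove the part of it that we need.

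\bigskip\medskip

\noindent{\large\bf 1. Characters, logarithmic classes and wild kernels}

\bigskip

Fix a prime $\ell$, a power $q=\ell^r$ with $r\ge1$, an integer $i\in\Z$ and a number field $L$. We write $M[q]$ and $M/q$ for the kernel and cokernel of multiplication by $q$, and $M^*$ for the Pontryagin dual. The Iwasawa logarithm, with $\Log\ell=0$, is denoted by $\Log$.

\bigskip

\noindent{\bf 1.a. The Galois setting}

\medskip

Let $G=\Gal(\bar L/L)$, and choose a decomposition group $G_\p$ at each place $\p$, finite or not. Let $S$ be the set of $\ell$-adic and archimedean places, and $G_S$ the Galois group of the maximal extension of $L$ unramified outside $S$.

Let $\kappa:G\to\Z_\ell^\times$ give the action on $\mu_{\ell^\infty}$. The homomorphism $\lambda=\Log\circ\,\kappa$ has kernel $N=\Gal(\bar L/L^c)$, and identifies $\Gamma=G/N$ with $\lambda(G)\simeq\Zl$. We put $\Gamma_\p=\lambda(G_\p)$, which is zero for archimedean $\p$. Our coefficient modules are
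$$
W=\Zl(i)^*=\Ql/\Zl(-i)\qquad\text{and}\qquad A=W[q]=(\mu_q^{\otimes i})^*,
$$
and we assume throughout:
\begin{equation}
N\text{ acts trivially on }W,\quad\text{and}\quad G\text{ acts trivially on }A.\tag{H}
\end{equation}

\Remark Condition (H) holds for every $i$ in the setting of \cite[Th.~3]{JM}, where $L$ contains $\mu_q$ and a subfield $F$ such that $F(\mu_{\ell^\infty})/F$ is procyclic. Indeed, $\Gal(L(\mu_{\ell^\infty})/L)$ is then an infinite procyclic pro-$\ell$ group, so $L(\mu_{\ell^\infty})=L^c$. This includes the case $q=2$, $\sqrt{-1}\notin L$.

\begin{Def}
A {\em character} of a closed subgroup $D$ of $G$ is a continuous homomorphism $D\to A$. It is {\em cyclotomic} if it vanishes on $D\cap N$, that is, if it factors through $\lambda$. We denote by $\X^c$ the group of cyclotomic characters of $G$, and by $\X^{lc}\supset\X^c$ the group of characters of $G$ whose restriction to every $G_\p$ is cyclotomic.
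\end{Def}

For $\p\notin S$, the field $L^cL_\p$ is the unramified $\Zl$-extension of $L_\p$, so a character of $G_\p$ is cyclotomic if and only if it is unramified. Hence
\begin{equation}\label{S}
\X^{lc}=\{\chi\in\Hom(G_S,A)\ :\ \chi|_{G_\p}\text{ is cyclotomic for all }\p\in S\}.
\end{equation}
In particular $\X^{lc}$ is finite, by Hermite's theorem.

\begin{Lem}\label{cob}
Let $i\ne0$. A character $\chi$ of a closed subgroup $D$ of $G$ is cyclotomic if and only if its class in $H^1(D,W)$ is zero.
\end{Lem}

\Proof A coboundary $g\mapsto gw-w$ vanishes on $D\cap N$, by (H). Conversely, let $\chi$ be cyclotomic. If $D\subset N$, then $\chi=0$. Otherwise, take $\gamma\in D$ generating $D/(D\cap N)$ topologically. It acts on $W$ by the scalar $\kappa(\gamma)^{-i}$, which is not $1$ because $i\lambda(\gamma)\ne0$. As $W$ is divisible, $\chi(\gamma)=\gamma w-w$ for some $w\in W$. The continuous cocycles $\chi$ and $g\mapsto gw-w$ of $D/(D\cap N)$ agree at $\gamma$, hence everywhere.\qed

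\bigskip

\noindent{\bf 1.b. Logarithmic classes and the reciprocity law}

\medskip

We use class field theory in the following form \cite[Ch.~VI, \S\S2--3; Ch.~VII, \S\S5--6]{CF}.

\begin{itemize}
\item[(R1)] The local Artin maps $\rho_\p:L_\p^\times\to G_\p^{ab}$ are continuous with dense image. For finite $\p$, their action on roots of unity gives
$$
\lambda(\rho_\p x)=v_\p(x)\Log{\rm N}\p\quad(\p\nmid\ell),\qquad
\lambda(\rho_\p x)=-\Log{\rm N}_{L_\p/\Ql}(x)\quad(\p\mid\ell).
$$
\item[(R2)] Let $J_L$ be the idèle group. Sending $\chi$ to $(x_\p)\mapsto\sum_\p\chi(\rho_\p x_\p)$ is a bijection from the characters of $G$ onto the continuous homomorphisms $J_L\to A$ that vanish on $L^\times$.
\end{itemize}

The expressions in (R1) are those which define the logarithmic valuations: they equal $\wi v_\p(x)\deg\p$, where $\deg\p$ is a generator of the $\Zl$-module spanned by their values. By density, that module is $\Gamma_\p$. Identifying $\Zl\,\p$ with $\Gamma_\p$ through the degree, the usual definitions become
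$$
\Dl_L=\bigoplus_\p\Gamma_\p,\qquad
\dv\big((x_\p)\big)=\big(\lambda(\rho_\p x_\p)\big)_\p,\qquad
\deg\big((a_\p)\big)=\sum_\p a_\p\in\Gamma .
$$
The principal divisors form the $\Zl$-span $\wi\Pl_L$ of $\dv(L^\times)$. They have degree zero by the product formula, and $\wi\Cl_L=\Ker(\deg)/\wi\Pl_L$.

The degree maps onto $\Gamma$. Otherwise a cyclotomic character of order $\ell$ would vanish on every $G_\p$, contrary to (R2). We thus have an exact sequence
\begin{equation}\label{deg}
0\longrightarrow\wi\Cl_L\longrightarrow\Dl_L/\wi\Pl_L
\overset{\deg}{\longrightarrow}\Gamma\longrightarrow0,
\end{equation}
which splits because $\Gamma\simeq\Zl$.

\bigskip

\noindent{\bf 1.c. The two definitions of the wild kernels}

\medskip

\begin{Def}
For $i\ne0$, the cohomological wild kernel is
$$
\W^\et_{2i}(L)=\Ker\Big(H^2(G_S,\Zl(i+1))\to\bigoplus_{\p\in S}H^2(G_\p,\Zl(i+1))\Big),
$$
where $H^2(\,\cdot\,,\Zl(i+1))=\varprojlim H^2(\,\cdot\,,\mu_{\ell^n}^{\otimes(i+1)})$. For any $i\in\Z$, the Iwasawa-theoretic wild kernel is the module of coinvariants
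$$
\W^\Iw_{2i}(L)=(\Zl(i)\otimes_\Zl\C)_\Gamma,
$$
where $\C$ is the Galois group over $L^c$ of its maximal abelian pro-$\ell$ extension in which every place splits completely.
\end{Def}

In \cite{JM} the first is recalled for $i\ge1$ and the second is adopted for all $i$. We do not assume that they agree.\smallskip

The Poitou--Tate theorem \cite[Th.~I.4.10(a)]{Mi} states that, for a finite $G_S$-module $M$ of $\ell$-power order, the kernels of localization at $S$ in $H^2(G_S,M)$ and in $H^1(G_S,\Hom(M,\mu_{\ell^\infty}))$ are finite and canonically dual. Taking $M=\mu_{\ell^n}^{\otimes(i+1)}$ and passing to the limit over $n$ gives
\begin{equation}\label{PT}
\W^\et_{2i}(L)^*=\Ker\Big(H^1(G_S,W)\to\bigoplus_{\p\in S}H^1(G_\p,W)\Big).
\end{equation}

\bigskip\medskip

\noindent{\large\bf 2. The logarithmic isomorphism and two consequences}

\bigskip

\begin{Th}\label{main}
Assume {\rm(H)}, and let $\W_{2i}(L)$ be either of the groups of Definition~3. There is a canonical isomorphism
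$$
(\star)\qquad \W_{2i}(L)/\ell^r\ \simeq\ \mu_{\ell^r}^{\otimes i}\otimes_\Zl\wi\Cl_L,
$$
which commutes with every automorphism of $L$.

In particular, let $F$ be a number field with $F(\mu_{\ell^\infty})/F$ procyclic, and let $L\supset\mu_{\ell^r}$ be an abelian extension of $F$ whose group $\Delta$ has order prime to $\ell$. Then $(\star)$ is an isomorphism of $\Zl[\Delta]$-modules for every $i\in\Z$.
\end{Th}

\Remark The second assertion is \cite[Th.~3]{JM}. It follows from the first by the Remark in 1.a. Neither $\wi\Cl_L$ nor $\W_{2i}(L)$ is assumed to be finite.

\ProofTh The dual of the right-hand side is $\Hom(\wi\Cl_L,A)$. Since $\W_{2i}(L)$ is profinite, the dual of the left-hand side is $\W_{2i}(L)^*[q]$. It suffices to identify each of them with the finite group $\X^{lc}/\X^c$.\medskip

{\it (i) Logarithmic classes.} A homomorphism $f:\Dl_L\to A$ is a family of homomorphisms $f_\p:\Gamma_\p\to A$. Each $\chi\in\X^{lc}$ determines such a family by
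\begin{equation}\label{loc}
\chi|_{G_\p}=f_\p\circ\lambda\qquad\text{for every }\p.
\end{equation}
By the density in (R1), condition (\ref{loc}) says exactly that the homomorphism $J_L\to A$ attached to $\chi$ is $f\circ\dv$. Moreover $f\circ\dv$ is continuous for every $f$, since it is continuous on each $L_\p^\times$ and kills the unit idèles supported outside $S$. So (R2) shows that $\chi\mapsto f$ is an isomorphism
$$
\X^{lc}\simeq\Hom(\Dl_L/\wi\Pl_L,A).
$$
For $h\in\Hom(\Gamma,A)$, it sends the cyclotomic character $h\circ\lambda$ to $h\circ\deg$. The split sequence (\ref{deg}) therefore gives $\X^{lc}/\X^c\simeq\Hom(\wi\Cl_L,A)$.\medskip

{\it (ii) The cohomological kernel.} The exact sequence $0\to A\to W\overset{q}{\to}W\to0$ gives a surjection
$$
\Hom(G_S,A)=H^1(G_S,A)\longrightarrow H^1(G_S,W)[q].
$$
By Lemma~\ref{cob} for $D=G$, its kernel is $\X^c$. By Lemma~\ref{cob} for $D=G_\p$ and by (\ref{S}), the preimage of the classes that are trivial at all $\p\in S$ is $\X^{lc}$. Hence (\ref{PT}) gives $\X^{lc}/\X^c\simeq\W^\et_{2i}(L)^*[q]$.\medskip

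{\it (iii) The Iwasawa-theoretic kernel.} By definition, $\W^\Iw_{2i}(L)^*[q]=\Hom_\Gamma(\C,A)$ is the group of characters $\psi$ of $N$ that are invariant under conjugation by $G$ and vanish on every $G_\p\cap N$. Restriction to $N$ maps $\X^{lc}$ to this group, with kernel $\X^c$. It is surjective: as $\Gamma\simeq\Zl$, we may write $G=N\rtimes\Gamma$, and an invariant $\psi$ extends to the character $n\gamma\mapsto\psi(n)$. Hence $\X^{lc}/\X^c\simeq\W^\Iw_{2i}(L)^*[q]$.\medskip

The splittings served only to prove surjectivity. The maps themselves (reciprocity, duality, change of coefficients, restriction) are canonical, so they commute with the automorphisms of $L$ by transport of structure.\qed

\bigskip

\noindent{\bf 2.a. Isotypic components}

\medskip

The applications in \cite{JM} use $(\star)$ one component at a time.

\begin{Cor}
In the setting of the second assertion of Theorem~\ref{main}, let $\omega:\Delta\to\Z_\ell^\times$ give the action on $\mu_{\ell^r}$. For every irreducible $\ell$-adic character $\varphi$ of $\Delta$, with idempotent $e_\varphi$, we have\footnote{The shift is printed as $\bar\omega^i$ in \cite[Th.~4]{JM}. With the conventions stated here it is $\omega^i$.}
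$$
e_{\varphi\omega^i}\big(\W_{2i}(L)/\ell^r\big)\ \simeq\ \mu_{\ell^r}^{\otimes i}\otimes_\Zl e_\varphi\wi\Cl_L .
$$
\end{Cor}

\Proof The group $\Delta$ acts on $\mu_{\ell^r}^{\otimes i}$ through $\omega^i$.\qed

\bigskip

\noindent{\bf 2.b. The prime 2 without procyclicity}

\medskip

Procyclicity was used only to check (H). For even twists it can be dropped.

\begin{Cor}
Let $\ell=2$, let $i\ne0$ be even, and let $1\le r\le2+v_2(i)$. Then $(\star)$ holds for every number field $L$. In particular, $\W^\et_{2i}(L)$ and $\wi\Cl_L$ have the same $2$-rank, $4$-rank and $8$-rank.
\end{Cor}

\Proof We have $\kappa(N)\subset\{\pm1\}$, and $u^i\equiv1\pmod{2^{2+v_2(i)}}$ for every $u\in\Z_2^\times$. So (H) holds.\qed

\end{document}
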